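\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\P}{\mathbb{P}}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Restricted tangent bundle of free rational curves]{Restricted tangent bundle of free rational curves on arbitrary smooth hypersurfaces}
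\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^n$, $n\ge 4$, be any smooth complex Fano hypersurface of degree $d\ge 3$. We compute the splitting type of $T_X$ on the general member of every dominant component of the space of rational curves on $X$. It is balanced exactly when the curve is not a multiple cover and has degree greater than $\frac{n-1}{n+1-d}$. Such components exist in all of these degrees.
\end{abstract}

\maketitle

\section{Introduction}

The way a rational curve $f:\P^1\to X$ moves in a smooth variety is governed by the bundle $f^*T_X$. One expects this bundle to become as balanced as possible when $f$ is deformed, unless the geometry of $X$ prevents it. We confirm this expectation for all free curves on all smooth hypersurfaces of degree and dimension at least three, apart from multiple covers of lines and conics. We work over the complex numbers.

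Write $f^*T_X\cong\bigoplus\cO(a_i)$. The curve is \textit{free} if all $a_i\ge0$ and \textit{very free} if all $a_i\ge 1$, and the bundle is \textit{balanced} if any two of the $a_i$ differ by at most one. The deformations of a general free curve send $s$ fixed points of $\P^1$ to $s$ general points of $X$ precisely when $s\le \min a_i+1$. So a family with balanced restricted tangent bundle interpolates as many points as its dimension permits.

For a general Fano hypersurface $X\subset\P^n$ of degree $d$, rational curves with balanced normal bundle were constructed by Coskun and Riedl \cite{CR} and by Ran \cite{RanBalanced}. Ran \cite{RanInterpolation} found curves with balanced restricted tangent bundle whose degrees lie in certain arithmetic progressions. Mioranci \cite{Mioranci} then settled the question of existence on a general $X$ with $d\ge 3$: there is such a rational curve of degree $e$ if and only if $e>\frac{n-1}{n+1-d}$. He also showed that on a quadric the degree must be even. See \cite{CLV} for a recent survey.

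Mioranci's proof starts from examples and uses semicontinuity. It therefore produces one good component of the space $\Mor_e(\P^1,X)$ of degree $e$ maps, for $X$ in an unspecified open set. For a general $X$ with $d\le n-2$ there is no other component, by Riedl and Yang \cite{RY}. For arbitrary smooth varieties, Lehmann and Riedl \cite{LR} give approximate descriptions of $f^*T_X$ in terms of the Harder--Narasimhan filtration of $T_X$. Our main result gives the exact answer for every smooth hypersurface and every component. We call a component \textit{dominant} if its curves sweep out a dense subset of $X$.

\begin{theorem}\label{main}(see Section \ref{section_every_degree})
Let $X\subset\P^n$, $n\ge4$, be any smooth hypersurface of degree $d$, $3\le d\le n$. Let $M$ be any irreducible component of $\Mor_e(\P^1,X)$, and let $f\in M$ be general. Then $f^*T_X$ is balanced if and only if $M$ is dominant, $f$ is birational onto its image, and
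\[ e>\frac{n-1}{n+1-d}. \]
\end{theorem}

In this range of degrees, every free curve that is not a multiple cover therefore deforms to a very free curve, and its deformations interpolate $\lfloor\frac{e(n+1-d)}{n-1}\rfloor+1$ general points. We also find the splitting type on the remaining dominant components.

\begin{theorem}\label{splitting}(see Theorems \ref{theorem_small_index} and \ref{theorem_large_index})
Let $X$ be as in Theorem \ref{main}, and set $\iota=n+1-d$. The general member $f$ of a dominant component of $\Mor_e(\P^1,X)$ satisfies one of the following.
\begin{enumerate}
\item $\iota e\ge n$, and $f^*T_X$ is balanced.
\item $\iota e<n$, and $f^*T_X\cong\cO(2)\oplus\cO(1)^{\iota e-2}\oplus\cO^{n-\iota e}$.
\item $f$ is a multiple cover of a line and $d=n-1$, or of a conic and $d=n$. In both cases $f^*T_X\cong\cO(\iota e)\oplus\cO^{n-2}$.
\end{enumerate}
\end{theorem}

As a consequence, in characteristic zero the word ``general'' can be removed from Mioranci's theorem.

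\begin{theorem}\label{existence}(see Section \ref{section_every_degree})
Every smooth hypersurface $X\subset\P^n$ of degree $d$, $3\le d\le n$, contains rational curves of degree $e$ with balanced restricted tangent bundle for every $e>\frac{n-1}{n+1-d}$.
\end{theorem}

The hypotheses are needed. Theorem \ref{main} fails for quadrics by \cite{Mioranci}, and for cubic surfaces by Example \ref{example_surface}. Theorem \ref{existence} fails in every positive characteristic, by Example \ref{example_fermat}. We neither use nor prove any uniqueness statement for the dominant components.

The proof begins by lifting the curves to the cotangent bundle. If $k$ is the smallest degree of a summand of $f^*T_X$, a quotient $\omega:f^*T_X\to\cO(k)$ defines a curve in a twist of $T^*X$. When $f^*T_X$ is unbalanced, these curves sweep out a proper subvariety, which is coisotropic. The leaves of its characteristic foliation that meet one curve form a rationally connected variety $Y$. On the other hand, the extension class $\kappa\in H^1(X,T_X(-d))$ of the tangent sequence satisfies $\omega(\kappa)\ne0$. We contradict this by vanishing theorems. If $\iota\le d$, we use the deformations of $Y$ to move $\kappa$ into the cohomology of the canonical bundle of $Y$. If $\iota>d$, we break the curve inside $Y$ to find lines, and use vanishing on a surface ruled by them.

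Two of these ideas have precedents. For minimal rational curves, where $k=0$, the lifts to $T^*X$ and the coisotropic variety they cover were studied by Hwang and Ramanan \cite{HR} and by Hwang \cite{Hwang}. Beheshti and Starr \cite{BS} combined the extension class with the deformations of a surface to rule out certain sweeping families of rational surfaces when $d=n$.

\subsection*{Organization of the paper}

Section 2 fixes notation and collects basic facts. Section 3 constructs the variety $Y$. Sections 4 and 5 prove Theorem \ref{splitting} for $\iota\le d$ and $\iota>d$, respectively. In Section 6 we deduce Theorems \ref{main} and \ref{existence} and give the examples.

\section{Preliminaries}

Unless stated otherwise, $X\subset\P^n$ is a smooth hypersurface of degree $d$, with $n\ge4$ and $3\le d\le n$. Its dimension $m=n-1$ and its index $\iota=n+1-d$ satisfy
\[ m=\iota+d-2>\iota. \]
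We write $H$ for the hyperplane class and for its pullback to any variety mapping to $X$.

\subsection{Vector bundles on rational curves}

For a vector bundle $V$ on $\P^1$, let $V_{\ge j}$ be the sum of the summands of degree at least $j$. This subbundle does not depend on the splitting, and $V_{\ge0}$ is the subsheaf generated by the global sections.

By Serre duality, a class $\lambda\in H^1(\cO(-j-2))$ is a linear functional on binary forms of degree $j$. A form $P$ \textit{kills} $\lambda$, that is $P\lambda=0$, if and only if $\lambda$ vanishes on the multiples of $P$.

\begin{lemma}\label{lemma_forms}
Let $\lambda\in H^1(\cO(-j-2))$.
\begin{enumerate}
\item If all forms of some degree $i$, $0\le i\le j$, kill $\lambda$, then $\lambda=0$.
\item If $\lambda$ is killed by a nonempty set of nonzero forms of degree at most $i$ with greatest common divisor $Z$, and $j\ge 2i-1$, then $Z\lambda=0$.
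\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is clear. For the second, let $z=\deg Z$. Then $Z\lambda$ is killed by two coprime forms of degree $i-z$. These generate all forms of degree at least $2(i-z)-1$, in particular those of degree $j-z$.
\end{proof}

\subsection{Families of free curves}\label{section_free}

We use the following facts from \cite[II.3 and II.7]{Kollar}.
\begin{itemize}
\item At a free curve $f$, the scheme $\Mor_e(\P^1,X)$ is smooth of dimension $\iota e+m$, with tangent space $H^0(f^*T_X)$.
\item All rational curves of bounded degree through a general point of $X$ are free. A component is dominant if and only if its general member is free.
\item A general deformation of a free curve avoids any given subset of codimension two. A general deformation of a very free curve is an embedding, since $m\ge3$.
\item Two free curves glued at a point can be smoothed to a free curve.
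\end{itemize}

From here to the end of Section 5, $M$ is a dominant component of $\Mor_e(\P^1,X)$ and $f\in M$ is general. We set $E=f^*T_X$, and let $k$ and $a$ be the smallest and the largest degree of a summand of $E$. Since $df\neq0$ and $mk\le\iota e$, we have
\[ a\ge 2\qquad\text{and}\qquad 0\le k<e. \]
If $E$ is balanced, it follows that $k\ge1$ and $\iota e\ge n$, which is case (1) of Theorem \ref{splitting}. So we have to study the case $a\ge k+2$.

\begin{lemma}\label{lemma_count}
Let $s\ge1$ and $0\le e'<e$, and let $(f,t_1,\dots,t_s)\in M\times(\P^1)^s$ be general. The maps $f':\P^1\to X$ of degree $e'$ with $f'(t_i)=f(t_i)$ for all $i$ form a family of dimension at most $h^0(E(-s))-\iota(e-e')$.
\end{lemma}
\begin{proof}
These maps are free or constant, so they lie in a scheme of dimension $\iota e'+m$. The point $(f(t_i))_i$ is general in the image of the evaluation map $M\to X^s$, and this image has dimension $\iota e+m-h^0(E(-s))$. The claim follows from the theorem on fiber dimensions.
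\end{proof}

\subsection{The class of the tangent sequence}

Let $\kappa\in H^1(X,T_X(-d))$ be the class of the extension
\[ 0\longrightarrow T_X\longrightarrow T_{\P^n}|_X\longrightarrow\cO_X(d)\longrightarrow0. \]

\begin{lemma}\label{lemma_kappa}
Let $g:S\to X$ be a morphism from a projective variety, $L$ a line bundle on $S$, and $\omega:g^*T_X\to L$ a homomorphism. Suppose that $\omega|_B\neq0$ for some irreducible curve $B\subset S$ with $L\cdot B<H\cdot B$. Then the image $\omega(\kappa)\in H^1(S,L(-dH))$ of $\kappa$ is nonzero.
\end{lemma}
\begin{proof}
Otherwise $\omega$ extends to $g^*T_{\P^n}$. Since $T_{\P^n}(-1)$ is globally generated, this gives a nonzero section of $L(-H)|_B$, a line bundle of negative degree.
\end{proof}

\section{Lifting to the cotangent bundle}

In this section we attach a rationally connected variety to an unbalanced curve. We need the following theorem of Bogomolov and McQuillan \cite{BM}, in the form proved by Kebekus, Sol\'a Conde and Toma.

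\begin{theorem}\label{theorem_BM}\cite[Theorem 1]{KST}
Let $\cK$ be a foliation on a normal projective variety, and $C$ a complete curve in the smooth locus. Suppose that $\cK$ is regular along $C$ and that $\cK|_C$ is ample. Then the leaf through any point of $C$ is algebraic, and the closure of the leaf through a general point of $C$ is rationally connected.
\end{theorem}

We identify a section of a fibration over $\P^1$ with $\P^1$.

\begin{proposition}\label{proposition_Y}
Suppose that $a\ge k+2$. There are a smooth projective variety $Y$, morphisms $\pi:Y\to\P^1$ and $g:Y\to X$, and a section $C$ of $\pi$ with $g|_C=f$, with the following properties.
\begin{enumerate}
\item The general fiber $Y_t$ of $\pi$ is rationally connected, of dimension $r\ge1$.

\item The differential of $g$ embeds $K=T_{Y/\P^1}|_C$ as a subbundle of $E$, and
\[ E_{\ge k+2}\subset K\subset E_{\ge k+1}. \]
The same holds for all sections close to $C$, and $g^*T_X$ has the same splitting type on all of them.

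\item There are an effective divisor $\Pi$ on $Y$, disjoint from $C$, and a homomorphism
\[ \widetilde\omega:g^*T_X\longrightarrow\zeta:=\pi^*\cO(k)\otimes\cO_Y(\Pi) \]
whose restriction $\omega:E\to\cO(k)$ to $C$ is surjective. The class $\zeta+(d-2)H$ is nef.

\item Let $\cN$ be the cokernel of $T_Y\to g^*T_X\oplus\pi^*T_{\P^1}$, so that
\[ N:=\cN|_C=E/K\cong\cO(k+1)^b\oplus\cO(k)^{m-r-b} \]
for some $b$. Every section of $N$ extends to a section of $\cN$. Moreover, for each $t_0\in\P^1$ there is a subspace of codimension at most $b$ in $H^0(N(-t_0))$ whose elements have extensions vanishing on a neighborhood of $C\cap Y_{t_0}$ in $Y_{t_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: the lifted curves.} Let $\cT$ be the total space of the bundle $\Omega_X\boxtimes\cO(k)$ on $X\times\P^1$. A section of $\cT\to\P^1$ is a pair $s=(f,\omega)$ with $\omega\in H^0(f^*\Omega_X(k))$. Over the open subset of $M$ where the splitting type is the generic one, these spaces have constant dimension. By cohomology and base change, the scheme of sections is a vector bundle $\widetilde M$ over this smooth open subset. Its tangent space at $s$ is $H^0(\cE)$, where $\cE=s^*T_{\cT/\P^1}$ is an extension
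\begin{equation}\label{sequence_E}
0\longrightarrow E^*(k)\longrightarrow\cE\longrightarrow E\longrightarrow0.
\end{equation}
Since $\widetilde M\to M$ is smooth, $H^0(\cE)\to H^0(E)$ is surjective. We shrink $\widetilde M$ so that $\omega\ne0$ and $\cE$ has constant splitting type. As $k$ is the smallest degree in $E$, the map $\omega:E\to\cO(k)$ is a split surjection.

The fibers of $\cT\to\P^1$ are copies of $T^*X$. Their symplectic forms give a perfect alternating pairing $\cE\otimes\cE\to\cO(k)$, for which $E^*(k)$ is Lagrangian. The isomorphism $\cE\cong\cE^*(k)$ shows that
\begin{equation}\label{equation_perp}
K:=(\cE_{\ge0})^\perp=\cE_{\ge k+1}\subset\cE_{\ge0}.
\end{equation}
Since $E$ is globally generated and its sections lift, $\cE_{\ge0}+E^*(k)=\cE$. Taking orthogonal complements, we see that $K\cap E^*(k)=0$ in every fiber. Hence $K$ is a subbundle of $E$, and it lies in $E_{\ge k+1}$. By Serre duality and \eqref{sequence_E},
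\[ h^0(K(-k-2))=h^0(\cE(-k-2))=h^1(\cE)=h^1(E^*(k))=h^0(E(-k-2)). \]
So $K$ contains $E_{\ge k+2}$, and $r=\rk K\ge1$. The bundle $K/E_{\ge k+2}$ has all its degrees equal to $k+1$, so $N=E/K$ has the form stated in (4). Finally, $\cE_{\ge0}\cap E^*(k)$ is the annihilator of $K$, which gives an exact sequence
\begin{equation}\label{sequence_N}
0\longrightarrow N^*(k)\longrightarrow\cE_{\ge0}\longrightarrow E\longrightarrow0.
\end{equation}

\textit{Step 2: the foliation.} The image of the differential of $\ev:\widetilde M\times\P^1\to\cT$, relative to $\P^1$, is $\cE_{\ge0}$. Thus $\ev$ has constant rank. Let $\Sigma$ be the normalization of the closure of its image. By the constant rank theorem, $\ev$ maps a small neighborhood of any point onto a smooth analytic branch of this closure. Therefore $\ev$ lifts to a smooth morphism onto a smooth open subset $\Sigma^\circ\subset\Sigma$, and $\Sigma^\circ\to\cT$ is an immersion.

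By \eqref{equation_perp}, the fibers of $\Sigma^\circ\to\P^1$ are coisotropic. The kernels of the restricted symplectic forms make up a subbundle $\cK\subset T_{\Sigma^\circ/\P^1}$, which is integrable because the forms are closed. On each lifted section, $\cK$ restricts to the ample bundle $K$. We apply Theorem \ref{theorem_BM} to a compactification of $\Sigma^\circ$. The leaves of $\cK$ are algebraic, so the general ones are the fibers of a rational map, and their closures are rationally connected.

\textit{Step 3: the variety $Y$.} For each $(s,t)$, take the germ of the leaf through $\ev(s,t)$ and map it to $\cT$. Together these form the germ of an analytic submanifold $\cV\subset\widetilde M\times\cT$ along the locus of points $(s,s(t))$. It is smooth of relative dimension $r$ over $\widetilde M\times\P^1$. Let $\overline{\cT}$ be the bundle of lines in $(\Omega_X\boxtimes\cO(k))\oplus\cO$, which compactifies $\cT$. By Step 2, the Zariski closure of $\cV$ in $\widetilde M\times\overline{\cT}$ has the same dimension as $\cV$. So $\cV$ is a smooth branch of it. Normalize this closure and resolve its singularities without changing the smooth locus. The result is a smooth variety $\cY$, projective over $\widetilde M\times\P^1$, with a section along which it agrees with $\cV$. Because $\cY$ is irreducible and has a section, its general fiber over $\widetilde M\times\P^1$ is connected. It is thus birational to a leaf.

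Let $Y$ be the fiber of $\cY$ over a general $s=(f,\omega)\in\widetilde M$, and $C$ the given section. Then (1) holds, and Step 1 gives (2) for $C$. A section of $\pi$ close to $C$ maps to a section of $\cT$ that belongs to $\widetilde M$, and $T_{Y/\P^1}$ is the pullback of $\cK$ near $C$. So Step 1 applies to these sections as well.

Let $\Pi$ be the pullback to $Y$ of the divisor $\overline{\cT}\setminus\cT$. The tautological quotient on $\overline{\cT}$ gives a surjection $g^*T_X\oplus\pi^*\cO(k)\to\zeta$, and we let $\widetilde\omega$ be its first component. The bundle $T_X(d-2)\cong\Omega_X^{m-1}(m)$ is globally generated, being a quotient of $\Omega_{\P^n}^{m-1}(m)|_X$. This proves (3).

The normal bundle of $Y$ in $\cY$ is $H^0(\cE)\otimes\cO_Y$. The differential of $\cY\to X\times\P^1$ thus sends each $v\in H^0(\cE)$ to a section of $\cN$, which restricts on $C$ to the image of $v$ in $H^0(N)$. The maps $H^0(\cE)\to H^0(E)\to H^0(N)$ are surjective, so every section of $N$ extends. If $v(t_0)=0$, then $v$ is tangent to an arc in $\widetilde M$ along which $\ev(\cdot,t_0)$ is constant. The germ of the leaf over $t_0$ does not move along this arc, so the section of $\cN$ vanishes on it. By \eqref{sequence_N}, the image of $H^0(\cE(-t_0))$ in $H^0(E(-t_0))$ has codimension at most $h^1(N^*(k-1))=b$. The same bound then holds in the quotient $H^0(N(-t_0))$. This proves (4).
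\end{proof}

\section{Hypersurfaces of small index}

Throughout this section $\iota\le d$. For a form $G$ of degree $d-\iota$ on $\P^n$, the class $G\kappa$ lies in $H^1(X,T_X\otimes K_X)$. We first show that $G\,\omega(\kappa)\ne0$ for some $G$. This takes some care in index one. Write
\[ f^*T_{\P^n}\cong\bigoplus_{i=1}^n\cO(e+b_i),\qquad 0\le b_1\le\cdots\le b_n,\qquad\sum b_i=e. \]

\begin{lemma}\label{lemma_scroll}
If $\iota=1$, then $b_n\le e-k-1$.
\end{lemma}
\begin{proof}
Suppose instead that $b_1+\cdots+b_{n-1}\le k$. The Euler sequence gives a surjection
\[ (\xi_1,\dots,\xi_{n-1}):\cO^{n+1}\longrightarrow\bigoplus_{i<n}\cO(b_i). \]
Its kernel is $\cO(-c_1)\oplus\cO(-c_2)$, with $0\le c_1\le c_2$ and $c_1+c_2\le k$. If $k=0$, the kernel is trivial and $f$ covers a line. This is impossible, since no line is free when $\iota=1$. So $k\ge1$, and $e\ge mk\ge3k$.

Let $w_1,w_2$ be vectors of forms of degrees $c_1,c_2$ that generate the kernel. As a vector of forms, $f=A_1w_1+A_2w_2$ with $A_1,A_2$ coprime. Since $\deg A_2\ge 2k$, we can factor $A_2=PQ$ with $\deg P=k$ and $\deg Q\ge1$. Let $t_0$ be a root of $Q$.

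We have $b_n>b_{n-1}$, so the kernel is canonically attached to $f$. As $f$ is general, all the splitting types above are constant near $f$, and the expression $f=A_1w_1+A_2w_2$ deforms with $f$. For $\tau\in H^0(E(-k))$, differentiate it along the tangent vector $P\tau\in H^0(E)$ and apply $\xi_i$. We get
\[ P\,\xi_i(\tau)=A_1\,\xi_i(\dot w_1)+PQ\,\xi_i(\dot w_2). \]
Thus $P$ divides the form $\xi_i(\dot w_1)$, which has degree $b_i+c_1$. If $b_i+c_1<k$, this form is zero, and $\xi_i(\tau)$ vanishes at $t_0$. Since $E(-k)$ is globally generated, $\xi_i(t_0)$ is then an equation of the tangent hyperplane to $X$ at $f(t_0)$.

Because $n-1\ge3$, we have $b_1\le k/3$ and $b_2\le k/2$. If $c_1<c_2$, then $c_1<k/2$, and the independent covectors $\xi_1(t_0)$ and $\xi_2(t_0)$ define the same hyperplane, which is absurd. If $c_1=c_2$, we can change the basis $w_1,w_2$ so that $t_0$ is any given point. As $b_1+c_1<k$, it follows that $\xi_1$ vanishes on $E$. It then induces a nonzero map $\cO(de)\to\cO(e+b_1)$, which is again absurd.
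\end{proof}

\begin{lemma}\label{lemma_nonvanishing}
Let $\ell=k$, or let $\ell=k+1$ with $k\ge1$ and $m\ell\le\iota e$. For every nonzero $\omega':E\to\cO(\ell)$, there is a form $G$ of degree $d-\iota$ on $\P^n$ such that $G\,\omega'(\kappa)\ne0$ in $H^1(\cO(\ell-\iota e))$.
\end{lemma}
\begin{proof}
In both cases $m\ell\le\iota e$, so $\ell<e$, and $\omega'(\kappa)\ne0$ by Lemma \ref{lemma_kappa}. For $j\ge1$, the Euler sequence identifies the classes in $H^1(\cO(\ell-(j+1)e))$ that are killed by all linear forms on $\P^n$ with
\[ V_j=\bigoplus_iH^0(\cO(b_i+\ell-je)). \]
We have $V_j=0$ for $j\ge2$. If $\iota=1$ and $\ell=k$, then also $V_1=0$ by Lemma \ref{lemma_scroll}. So a suitable product of linear forms works, unless $\iota=1$ and $\ell=k+1$.

In that case $e\ge3\ell$. By Lemma \ref{lemma_scroll} all $b_i\le e-\ell$, and equality holds at most once, so $\dim V_1\le1$. Multiplying $\omega'(\kappa)$ by $d-3$ linear forms, we obtain a nonzero class $\lambda\in H^1(\cO(\ell-3e))$. Suppose that all quadrics kill $\lambda$. Then the product of $\lambda$ with any linear form lies in $V_1$. So $\lambda$ is killed by all linear forms vanishing at some point $x\in\P^n$. Since $k\ge1$, the map $f$ is an embedding, and these forms have at most one common zero on $\P^1$, counted with multiplicity. By Lemma \ref{lemma_forms}(2), there is such a zero, and $\lambda$ is a multiple of the evaluation there. As $3e-\ell-2\ge2e$, a quadric not passing through $x$ does not kill $\lambda$, a contradiction.
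\end{proof}

\begin{theorem}\label{theorem_small_index}
Theorem \ref{splitting} holds when $\iota\le d$.
\end{theorem}
\begin{proof}
We may assume $a\ge k+2$, and we use the notation of Proposition \ref{proposition_Y}. Let $c=m-r$ be the rank of $N$. Since $K\subset E_{\ge k+1}$, the map $\omega$ factors through $N$, with kernel
\[ N_1\cong\cO(k+1)^b\oplus\cO(k)^{c-1-b}. \]
Taking determinants gives a homomorphism $\bigwedge^c\cN\to K_{Y/\P^1}(\iota H)$, which is an isomorphism near $C$. Let $\nu_1,\dots,\nu_{c-1}$ be sections of $\cN$ whose restrictions to $C$ lie in $N_1$. The wedge product with them defines
\[ \Phi:g^*T_X(-\iota H)\longrightarrow K_{Y/\P^1}. \]
Up to sign, $\Phi|_C=\theta\,\omega$, where $\theta=(\nu_1\wedge\cdots\wedge\nu_{c-1})|_C\in H^0(\det N_1)$. For every form $G$ of degree $d-\iota$, we therefore have
\begin{equation}\label{equation_restriction}
\Phi(G\kappa)|_C=\pm\,\theta\,G\,\omega(\kappa).
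\end{equation}
The variety $Y$ is rationally connected, since $\pi$ has rationally connected general fibers and a section. So $H^i(\cO_Y)=0$ for $i>0$. We distinguish three cases.

\medskip
\textit{Case 1: $r\ge2$.} By Serre duality, $H^1(K_Y)=0$ and $H^1(K_{Y_t})=0$ for a general fiber. The adjunction sequence of two general fibers gives $H^1(K_{Y/\P^1})=0$. So \eqref{equation_restriction} vanishes in $H^1(\det K^{-1})$. By Proposition \ref{proposition_Y}(4), the forms $\theta$ span $H^0(\det N_1)$. Since $\deg K\ge2$, Lemma \ref{lemma_forms}(1) gives $G\,\omega(\kappa)=0$ for all $G$. This contradicts Lemma \ref{lemma_nonvanishing}.

\medskip
\textit{Case 2: $r=1$ and $k\ge1$.} Now $K\cong\cO(a)$, and $N_1$ has rank $m-2\ge1$. Fix a smooth fiber $Y_{t_0}$. Let $U\subset H^0(N_1(-t_0))$ be the intersection with the subspace of Proposition \ref{proposition_Y}(4). It has codimension at most $b\le m-2$. For $u\in U$, let $\nu_1$ be an extension of $u$ that vanishes on an open subset of $Y_{t_0}$. Then $\Phi$ factors through
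\[ K_{Y/\P^1}(-Y_{t_0})\cong K_Y(Y_{t_0}), \]
and $H^1(K_Y(Y_{t_0}))=H^1(\cO_Y(-Y_{t_0}))^*=0$. Hence $\theta\,G\,\omega(\kappa)=0$ in $H^1(\cO(-a-1))$, where we now regard $\theta$ as a section of $(\det N_1)(-t_0)$.

Fix a splitting of $N_1$, and let $u_j$ be a component of $u$. It is a form of degree $k$ or $k-1$. Choose $\nu_2,\dots,\nu_{c-1}$ to extend arbitrary sections of the other summands. Then Lemma \ref{lemma_forms}(1) shows that $u_j$ kills $G\,\omega(\kappa)$.

We have $\dim U\ge(m-2)k>0$. Let $Z$ be the greatest common divisor of all components of all elements of $U$. Suppose that $Z$ has a root $t_1$. Vanishing at $t_1$ imposes $m-2$ conditions on $H^0(N_1(-t_0))$, so $b=m-2$ and $U=H^0(N_1(-t_0-t_1))$. In that case $\deg Z=1$, and
\[ \iota e=a+(m-2)(k+1)+k\ge m(k+1). \]
Whether or not $Z$ is constant, Lemma \ref{lemma_nonvanishing} thus applies to $\omega'=Z\omega$. But $G\,\omega(\kappa)$ is a functional on forms of degree $\iota e-k-2\ge(m-1)k\ge2k$. By Lemma \ref{lemma_forms}(2), $G\,\omega'(\kappa)=0$ for all $G$, a contradiction.

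\medskip
\textit{Case 3: $r=1$ and $k=0$.} The differential $T_{\P^1}\to E$ takes values in $E_{\ge2}=K$, so $dg$ has rank one along $C$. The same holds along the nearby sections, which cover an open subset of $Y$. Hence $g(Y)$ is a curve. Let $f_0:\P^1\to X$ be its normalization. Then $g$ factors through $f_0$, and $f=f_0\circ h$ for a cover $h$ of $\P^1$. The subbundle inclusion $K\to E$ factors through $h^*T_{\P^1}$. So $f_0$ is an immersion, $K=h^*T_{\P^1}$, and $N$ is the pullback of the normal bundle of $f_0$.

The summands of $N$ have degree $0$ or $1$, and at least one has degree $0$. If $\deg h=1$, we are in case (2) of Theorem \ref{splitting}. If $\deg h>1$, then $N$ must be trivial, so $f_0$ has anticanonical degree two. This is case (3).
\end{proof}

\section{Hypersurfaces of large index}

Throughout this section $\iota>d$, so that $2\iota>m+1$. We assume $a\ge k+2$ and keep the notation of Proposition \ref{proposition_Y}. The first step is a bend-and-break argument in the style of Mori, in which we keep track of the divisor $\Pi$.

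\begin{lemma}\label{lemma_breaking}
Suppose that $e\ge2$. Then $a+k<2e$. Moreover, all but finitely many points of $C$ lie on a rational curve $R$, contained in a fiber of $\pi$, with $H\cdot R=1$ and $0\le\Pi\cdot R\le d-2$.
\end{lemma}
\begin{proof}
Choose general points $t_1,\dots,t_a\in\P^1$. Let $y_i\in C$ be the point over $t_i$, and $x_i=f(t_i)$. For the second claim, it is enough to find $R$ through one of the $y_i$.

Let $\rho=h^0(E(-a))\ge1$. By Proposition \ref{proposition_Y}(2), the space of sections of $\pi$ is smooth near $C$, and the differential of the evaluation at $t_1,\dots,t_a$ has a kernel of constant dimension $\rho$. So $C$ lies in an irreducible $\rho$-dimensional family $\cF$ of sections through all the $y_i$. Composition with $g$ maps $\cF$ to the projective space of $(n+1)$-tuples of forms of degree $e$, and is an immersion at $C$. Let $\overline{\cF}$ be the closure of the image.

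The value at $t_1$ of a tuple in $\overline{\cF}$ is a multiple of a fixed vector. Hence the tuples vanishing at $t_1$ form a hyperplane section of $\overline{\cF}$, which is nonempty of dimension $\rho-1$. Write a general point of one of its components as $Pf'$, where $P$ is a binary form and $f':\P^1\to X$ is a morphism. Let $\mu_i$ be the order of $P$ at $t_i$, and set
\[ I=\{i:\mu_i>0\},\qquad u=|I|,\qquad \mu'=\deg P-\sum\mu_i. \]
Then $1\in I$ and $u\le e$.

Choose a smooth pointed curve $(\Delta,0)$ and a map $\Delta\setminus\{0\}\to\cF$ with limit $Pf'$. Resolve the map $\Delta\times\P^1\dashrightarrow Y$ by blowing up points over $0$. The central fiber is $\Gamma+\sum_tT_t$, where $\Gamma$ is the strict transform of $\{0\}\times\P^1$ and $T_t$ is the part over $(0,t)$. If $D$ is a divisor supported over $(0,t)$, then
\begin{equation}\label{equation_tail}
D\cdot T_t=-D\cdot\Gamma.
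\end{equation}
The curve $\Gamma$ maps to $X$ by $f'$. Applying \eqref{equation_tail} to the base divisor of the family of tuples, we find $H\cdot T_{t_i}=\mu_i$.

If $T_{t_i}\ne0$, its image in $Y_{t_i}$ is connected, and contains $y_i$ and a point of the image of $\Gamma$. No curve in $Y_{t_i}$ through $y_i$ is contracted by $g$, by Proposition \ref{proposition_Y}(2), and none lies in $\Pi$. It follows that the image of $\Gamma$ passes through $y_i$ for $i\notin I$. For $i\in I$, the image of $T_{t_i}$ contains a rational curve $R_i$ through $y_i$, with $H\cdot R_i\ge1$ and $\Pi\cdot R_i\ge0$.

\medskip
\textit{Case 1: $u=a$.} Then $a\le e$, so $a+k<2e$. The class $\zeta+\iota H$ is nef, hence
\[ \sum_{i=1}^a(\Pi+\iota H)\cdot R_i\le(\zeta+\iota H)\cdot C=k+\iota e<(m+1)a. \]
So some $R_i$ satisfies $(\Pi+\iota H)\cdot R_i\le m=\iota+d-2<2\iota$. This curve has the required degrees.

\medskip
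\textit{Case 2: $u<a$.} We have $f'(t_i)=x_i$ for the $a-u$ indices $i\notin I$. As $Pf'$ moves in its component, $f'$ moves in a family of dimension at least $\rho-1-\mu'$. Lemma \ref{lemma_count} gives
\[ \rho-1-\mu'\le h^0(E(u-a))-\iota\Big(\mu'+\sum\mu_i\Big). \]
Setting $\psi(j)=h^0(E(j-a))-\rho+1$, we obtain
\begin{equation}\label{equation_psi}
\iota u\le\iota\sum_{i\in I}\mu_i\le\psi(u)\le mu+1.
\end{equation}
Since $2\iota>m+1$, we have $\mu_i=1$ for some $i$. Then $H\cdot R_i=1$, and $g$ contracts all other components of $T_{t_i}$. These components meet $\Pi$ nonnegatively, because $\zeta+(d-2)H$ is nef. Now $\Gamma$ does not map into $\Pi$, and the sections in $\cF$ are disjoint from $\Pi$. So the pullback of $\Pi$ is supported on the $T_t$, and \eqref{equation_tail} gives $\Pi\cdot T_{t_i}\le0$. Therefore $\Pi\cdot R_i=0$.

It remains to prove $a+k<2e$ in this case. Suppose that $a+k\ge2e$, so that $a\ge e+1$. If $\rk E_{\ge a-1}\ge\iota-1$, then, using $a\ge2e-k$ and $k\le e-1$,
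\begin{align*}
\iota e&\ge a+(\iota-2)(a-1)+(d-1)k\\
&\ge\iota e+(\iota-2)(e-1)-(\iota-d)k\ \ge\ \iota e+(d-2)(e-1),
\end{align*}
which is false. Thus $\psi(1)=\rk E_{\ge a-1}+1<\iota$. We also have $\psi(e)\le h^0(E(-1))=\iota e$. Since $\psi$ is convex, $\psi(j)<\iota j$ for $1\le j<e$, and \eqref{equation_psi} forces $u=e$. So $f'$ is constant and $\mu_1=1$. The $x_i$ are distinct, so there is only one index $i\notin I$. Hence $a=e+1$ and $k\ge e-1\ge1$. The curve $f$ is then very free, and $(x_1,x_i)$ is a general pair of points of $X$. But the image of $T_{t_1}$ in $X$ is a line through both of them. This is impossible, as $X$ is not linear.
\end{proof}

\begin{theorem}\label{theorem_large_index}
Theorem \ref{splitting} holds when $\iota>d$.
\end{theorem}
\begin{proof}
The normal bundle of a free line is a globally generated subbundle of $\cO(1)^{n-1}$, so for $e=1$ we are in case (2). Suppose that $e\ge2$ and $a\ge k+2$. We will reach a contradiction.

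The curves $R$ of Lemma \ref{lemma_breaking} lie in countably many families. So there is a one-parameter algebraic family of them that meets $C$ at a moving point. Let $j=\Pi\cdot R$. Let $B$ be the smooth projective model of the parameter curve, $\beta:B\to C$ the map to the point of intersection, and $\delta=\deg\beta$. The lines $g(R)$ give a morphism from $B$ to the Grassmannian, that is, a rank two subbundle $\cS\subset\cO_B^{n+1}$. Let $q:S\to B$ be the corresponding $\P^1$-bundle and $h:S\to X$ the natural map. There is a section $\sigma$ of $q$ with $h|_\sigma=f\circ\beta$.

Each $R$ maps isomorphically onto its line, so $h$ lifts to a rational map $S\dashrightarrow Y$. We claim that it is defined along $\sigma$. The closure $S'$ of its graph lies in $S\times_{X\times\P^1}Y$ and contains the curve $(\sigma,\beta)$. Since $Y\to X\times\P^1$ is unramified along $C$, the birational morphism $S'\to S$ is quasi-finite along this curve. The claim follows from Zariski's main theorem.

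Let $\Pi_S$ be the pullback of $\Pi$ to $S$. By the claim, it is disjoint from $\sigma$. The map $\widetilde\omega$ pulls back to
\[ h^*T_X\longrightarrow L:=q^*\beta^*\cO(k)\otimes\cO_S(\Pi_S), \]
first outside finitely many points and then on all of $S$. It is nonzero on $\sigma$, and $L\cdot\sigma=\delta k<\delta e=H\cdot\sigma$. By Lemma \ref{lemma_kappa},
\begin{equation}\label{equation_nonzero}
H^1(S,L(-dH))\ne0.
\end{equation}

Let $F$ be the class of a fiber of $q$. From $\Pi_S\cdot F=j$ and $\Pi_S\cdot\sigma=0$ we get $\Pi_S\equiv j(H-\delta eF)$. Thus
\[ dH-L\equiv(d-j)H+\delta(je-k)F. \]
If $1\le j\le d-2$, this class is ample, and \eqref{equation_nonzero} contradicts Kodaira vanishing.

If $j=0$, then $\Pi_S=0$, and the Leray spectral sequence gives
\[ H^1(S,L(-dH))=H^0\big(B,\Sym^{d-2}\cS\otimes\det\cS\otimes\beta^*\cO(k)\big). \]
The bundle $\Sym^{d-2}\cS$ embeds in a trivial bundle, and $\deg\cS=-H^2$. So \eqref{equation_nonzero} implies $H^2\le\delta k$. On the other hand, $H^2=2\delta e-\sigma^2$. The normal bundle $T_{S/B}|_\sigma$ of $\sigma$ is a subbundle of $\beta^*E$, so $\sigma^2\le\delta a$. We conclude that $2e-a\le k$, contrary to Lemma \ref{lemma_breaking}.
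\end{proof}

\section{Curves of every degree}\label{section_every_degree}

Theorems \ref{theorem_small_index} and \ref{theorem_large_index} together prove Theorem \ref{splitting}.

\begin{proof}[Proof of Theorem \ref{main}]
If $f^*T_X$ is balanced, then $df\ne0$ forces one summand to have degree at least two, and so all have degree at least one. Thus $\iota e\ge n$ and $f$ is very free. In particular, $M$ is dominant and $f$ is an embedding. Conversely, the three conditions exclude cases (2) and (3) of Theorem \ref{splitting}.
\end{proof}

For Theorem \ref{existence}, we now only need free curves that do not cover a line or a conic. The one delicate point is to find curves of odd degree when $d=n$. For this we bound the families of lines that sweep out a divisor; compare \cite{Beheshti}.

\begin{lemma}\label{lemma_lines}
If $d=n$, the points of $X$ that lie on infinitely many lines of $X$ form a subset of codimension at least two.
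\end{lemma}
\begin{proof}
No line is free, so the lines sweep out a proper closed subset. If the lemma fails, some irreducible family of lines sweeps out a prime divisor $D$, with infinitely many members through a general point $x\in D$. Take a complete one-parameter family of them through $x$ that contains a general member. It gives a $\P^1$-bundle $S$ over a smooth curve, and a map $h:S\to X$ that contracts a section $\sigma$ to $x$. The class $H$ is nef and big on $S$.

The conormal bundle of the smooth locus of $D$ determines a saturated rank one subsheaf $L^{-1}\subset h^*\Omega_X$, which is a line bundle. Since $D$ is smooth at $x$, we have $L\cdot\sigma=0$, and so $L\equiv jH$ for some $j$. On a general fiber $R$, the map $T_X|_R\to\cO(j)$ is surjective. The deformations of $R$ in $D$ generate its kernel at a general point, so the kernel is globally generated. As $R$ is not free, $j<0$. Then $H^1(S,L(-dH))=0$ by Kawamata--Viehweg vanishing, contrary to Lemma \ref{lemma_kappa}.
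\end{proof}

\begin{lemma}\label{lemma_cubic}
If $d=n$, then $X$ contains free curves of degrees $2$ and $3$.
\end{lemma}
\begin{proof}
A general hypersurface of degree $n$ contains rational curves of degrees $2$ and $3$ with balanced normal bundle \cite{CR}, and these curves are free. By specialization, every point of $X$ lies on genus zero stable maps of degrees $2$ and $3$. A general point $x\in X$ lies on no line, so it lies on a free conic. There are finitely many conics through $x$, as their normal bundles are trivial. Each of them is general in its family, so by Lemma \ref{lemma_lines} it meets only finitely many lines.

Every component of $\overline{M}_{0,1}(X,3)$ has dimension at least $m+1$. So infinitely many stable maps of degree $3$ send the marked point to $x$. Only finitely many of them consist of a conic and a line. Hence there is an irreducible rational cubic through $x$, and it is free.
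\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $n\ge4$ and $\iota e\ge n$. By Theorem \ref{splitting}, it suffices to find a free curve of degree $e$ whose general deformation is not as in case (3). If $\iota\ge2$, every point of $X$ lies on a line, so there are free lines. For $\iota\ge3$ we take a degree $e$ cover of one.

Let $\iota\le2$, and consider the curves of anticanonical degree two, which are lines if $\iota=2$ and conics if $\iota=1$. At least two of them pass through a general point. Otherwise they would be the fibers of a nonconstant rational map defined along the general one, which is impossible because $\Pic X\cong\mathbb Z$. If $\iota e$ is even, we glue one of these two curves to a cover of the other and smooth the result. The nodal curve has image of anticanonical degree four, so its general smoothing is not as in case (3). If $\iota e$ is odd, then $\iota=1$ and $e\ge5$. We smooth the union of a free cubic and a cover of a free conic. A curve of odd degree cannot cover a conic.

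Finally, let $n=3$, so that $X$ is the blow-up of $\P^2$ at six points. For $3\le e\le6$, a general conic through $6-e$ of these points has degree $e$ on $X$. Its restricted tangent bundle is $\cO(2)\oplus\cO(e-2)$ for $e\le5$, and $\cO(3)^2$ for $e=6$. Attaching the quartic, whose bundle is $\cO(2)^2$, and smoothing preserves balancedness by semicontinuity, as in \cite{Mioranci}. This gives all $e\ge3$.
\end{proof}

\begin{example}\label{example_surface}
A smooth cubic surface is also a blow-up of $\P^1\times\P^1$ at five points. A general curve of bidegree $(1,j)$ misses these points. It is embedded and very free, and its restricted tangent bundle is $\cO(2)\oplus\cO(2j)$. For $j\ge2$ this is unbalanced, so Theorem \ref{main} fails for $n=3$.
\end{example}

\begin{example}\label{example_fermat}
Fermat hypersurfaces in characteristic $p$ are known to lack free curves of low degree; see \cite{Cheng}. We recall a simple instance. Let $q\ge3$ be a power of $p$, and let $X\subset\P^n$ be the Fermat hypersurface of degree $n=q+1$. The partial derivatives of its equation are the $x_i^q$. So for any $f:\P^1\to X$ of degree $e$ with $f^*T_{\P^n}\cong\bigoplus\cO(e+b_i)$, there is an exact sequence
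\[ 0\longrightarrow\cO\longrightarrow\bigoplus_{i=1}^n\cO(e-qb_i)\longrightarrow f^*T_X\longrightarrow0. \]
If $f$ is free and $e<2q$, then all $b_i\le1$, and $e=\sum b_i\le n$. Thus $X$ has no free curve of degree $n+1$, and Theorem \ref{existence} fails in characteristic $p$.
\end{example}

\end{document}
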